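# A Short Proof of the Degrees of Freedom Regions of the Two-User MIMO Broadcast Channel with Private and Common Messages Under Hybrid CSIT Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fast fading two-user MIMO broadcast channel with two private messages and a common message. The transmitter knows each receiver's channel perfectly, with delay, or not at all. Wang and Varanasi determined the degrees of freedom (DoF) region in five of the nine resulting models, and the linear DoF (LDoF) region in the other four. We give a short, self-contained proof of their theorem. The converse rests on one mutual information inequality, which covers both delayed and absent channel knowledge and follows from the inequalities of Jensen and Gibbs. Achievability needs only time division and one linear scheme, verified by one dimension count. No known broadcast channel region is used. The converse applies to arbitrary codes, so the DoF and LDoF regions coincide in all nine models.

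## I. Introduction

The capacity of a multiple-input multiple-output (MIMO) link with $M$ transmit and $N$ receive antennas grows like $\min(M,N)\log P$ at high power $P$. This coefficient, the number of degrees of freedom (DoF), does not depend on channel state information at the transmitter (CSIT).

In a broadcast channel (BC), the DoF do depend on CSIT. Perfect CSIT permits zero-forcing [2], whereas without CSIT time division is optimal [3], [4]. Maddah-Ali and Tse [5] discovered that delayed CSIT also helps, because the transmitter can reconstruct and multicast what the receivers have overheard. Vaze and Varanasi [6] found the corresponding two-user MIMO region.

In a *hybrid* model, the CSIT from each receiver is separately perfect (P), delayed (D) or absent (N). The 'PD' and 'DP' regions for private messages are due to Tandon et al. [7]. Yi et al. [8] treated 'PP', 'PD', 'DP' and 'DD' together, using an extremal inequality and a block-Markov scheme with quantized interference. The models with exactly one unknown channel were harder. For single-antenna receivers, Davoodi and Jafar [9] settled 'PN' by counting aligned image sets, and Lashgari, Tandon and Avestimehr [10] developed rank inequalities for linear schemes.

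Wang and Varanasi [1, Theorem 3] solved the BC with private and common messages (BC-CM) for all antenna numbers. They obtained the DoF regions for 'PP', 'PD', 'DP', 'DD' and 'NN', and the linear DoF (LDoF) regions for the remaining four models, where they conjectured that linear schemes are optimal. Their converse imports five private-message regions and adds a rank inequality proved by block-diagonalizing the precoder. Their achievability proof visits the corner points model by model, using the schemes of [6], [7] and a further scheme for degraded messages. They returned to LDoF in [11], whose text we have not been able to consult.

Davoodi and Jafar later extended aligned image sets to multiple antennas [12], [13]. The private-message region in [13], proved for real channels with bounded coefficients, includes 'PN'. Zhang et al. [14] added a common message to that setting. The optimality of linear schemes is thus known in substance, and we claim no priority for it.

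Our contribution is a proof of the whole theorem of [1], together with its conjectured strengthening, from textbook information theory. It has two ingredients.

The first is Lemma 1, which replaces the separate converses for delayed and absent CSIT. It compares two channels through one functional of the input, with no discretization, counting, extremal inequality or manipulation of precoders. The functional is modelled on the potentials used to study projections of fractal sets and measures [15]–[17]. Averaging a pairwise confusion probability over the unknown channel is also the central idea of [9]. Step 1 of our proof is a Jensen bound of the kind given in [18], and Step 3 is the familiar bound by an auxiliary output density [19].

The second is a two-phase linear scheme that combines zero-forcing with the retransmission idea of [5]–[7]. As in [8], it reaches points of the region directly, so corner points and antenna regimes need not be listed.

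*Notation:* Logarithms are natural, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $(x)^+=\max(x,0)$. For a receiver $r\in\{1,2\}$, the other receiver is $r'=3-r$. A *standard Gaussian* vector or matrix has i.i.d. $\mathcal{CN}(0,1)$ entries.

## II. System Model, DoF and LDoF

We use the model of [1]. The transmitter has $M$ antennas and Receiver $r$ has $N_r$, with $N_1\ge N_2$. In slots $t=1,\dots,T$,

$$Y_r(t)=H_r(t)X(t)+Z_r(t),\qquad \mathbb E\|X(t)\|^2\le P .$$

The matrices $H_r(t)$ and noises $Z_r(t)$ are standard Gaussian, and the messages $W_0,W_1,W_2$ are uniform. All of these are mutually independent. Receiver $r$ must decode $(W_0,W_r)$. Both receivers know the collection $H$ of all channel matrices. A symbol without a time index denotes the whole block, and $Y=(Y_1,Y_2)$.

A hybrid CSIT model is a pair $(c_1,c_2)\in\{\mathsf P,\mathsf D,\mathsf N\}^2$. The input $X(t)$ is a function of the messages and of the CSIT at time $t$. The latter contains $H_r(1),\dots,H_r(t)$ if $c_r=\mathsf P$, contains $H_r(1),\dots,H_r(t-1)$ if $c_r=\mathsf D$, and contains none of $H_r$ if $c_r=\mathsf N$.

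Let $\mathcal C(P)$ be the capacity region. The DoF region $\mathbb D$ consists of all $d=(d_1,d_2,d_0)\in\mathbb R_+^3$ such that

$$\omega\cdot d\le\limsup_{P\to\infty}\ \sup_{R\in\mathcal C(P)}\frac{\omega\cdot R}{\log P}\qquad\text{for every }\omega\in\mathbb R_+^3 .$$

**Definition 1.** A *linear scheme* of length $T$ sends $X(t)=\sum_{i=0}^2V_i(t)x_i$, where $x_i\in\mathbb C^{k_i}$ and each $V_i(t)$ depends only on the CSIT at time $t$. It *achieves* $(k_1,k_2,k_0)/T$ if, almost surely and for both $r$,

$$H_r(t)X(t)=0\ \text{ for all }t\quad\Longrightarrow\quad x_0=0,\ x_r=0. \tag{1}$$

The LDoF region $\mathbb D_L$ is the closure of the set of triples achieved in this way.

Condition (1) says that the desired columns of the received matrix are independent and that their span meets the interference space only in zero. These are the two rank conditions of [1]. Repeating a block shows that the limit $T\to\infty$ taken there gives the same region.

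Throughout, we write

$$n_r=\min(M,N_r),\qquad m=\min(M,N_1+N_2),$$

so that $n_2\le n_1\le m\le n_1+n_2$.

## III. Main Results

Section III-A proves the key inequality, and Section III-B applies it to a broadcast code. Section III-C states the theorem and proves its converse. Achievability follows in Sections IV and V.

### A. A channel unknown to the transmitter

For sequences of matrices $A_t$ and vectors $X_t$, let $AX$ denote the sequence $(A_tX_t)_t$.

**Lemma 1.** *Let $X=(X_1,\dots,X_L)$, with $X_t\in\mathbb C^M$, be a function of a random variable $S$ and of a finite-valued random variable. Suppose that*

- *$G=(G_1,\dots,G_L)$ is a sequence of independent standard Gaussian $N\times M$ matrices, independent of $(S,X)$;*
- *$A_1,\dots,A_L$ are matrices determined by $(S,G)$, with $\operatorname{rank}A_t\le b$ and $\mathbb E\|A_t\|^2\le a$;*
- *$Z$ and $\tilde Z$ are standard Gaussian noise sequences, each independent of $(S,X,G)$.*

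*If $1\le n\le\min(N,b)$ and $s>b$, then*

$$\frac1s\,I(X;AX+\tilde Z\mid S,G)\le\frac1n\,I(X;GX+Z\mid S,G)+CL, \tag{2}$$

*where $C$ depends only on $N,a,b,s$.*

*Proof.* Let $\mathbb E'$ denote the average over a fresh sample $X'$ from the law of $X$ given $S$, with all other variables held fixed. Put

$$\Delta=X-X',\qquad K=\prod_{t=1}^L\frac1{1+\|\Delta_t\|^2},\qquad \Phi(u)=-\mathbb E\log\mathbb E'[K^u]\quad(u>0).$$

We have $K\le1$, with equality when $X'=X$. Hence $\Phi(u)$ lies between $0$ and the entropy of $X$ given $S$, which is finite.

*Step 1: the unknown channel.* Given $(S,G)$, the density of $GX+Z$ at $y$ is $\pi^{-NL}\,\mathbb E'\exp(-\|y-GX'\|^2)$. Since $h(Z)=NL\log(\pi e)$,

$$I(X;GX+Z\mid S,G)=-\mathbb E\log\mathbb E'\exp(-\|G\Delta+Z\|^2)-NL .$$

For fixed $\Delta$, the vectors $G_t\Delta_t+Z_t$ are independent and $\mathcal{CN}(0,(1+\|\Delta_t\|^2)I_N)$. The mean of the exponential over $(G,Z)$ is therefore $\prod_t(2+\|\Delta_t\|^2)^{-N}\le K^n$. Moving this mean inside the logarithm by Jensen's inequality gives

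$$I(X;GX+Z\mid S,G)\ge\Phi(n)-NL. \tag{3}$$

*Step 2: change of exponent.* Since $n\le s$, Jensen's inequality gives $\mathbb E'[K^n]\le(\mathbb E'[K^s])^{n/s}$. Thus

$$\Phi(s)/s\le\Phi(n)/n. \tag{4}$$

*Step 3: the other channel.* Rotate each output by a unitary matrix depending on $A_t$, and delete or append coordinates of pure noise. This preserves the mutual information and $\|A_t\|$, and lets us assume that $A_t$ has exactly $b$ rows.

Because $s>b$, there is a constant $\gamma$ for which $\kappa(y)=\gamma(1+\|y\|^2)^{-s}$ is a probability density on $\mathbb C^b$. For each value of $(S,G)$, the function $y\mapsto\mathbb E'\prod_t\kappa(y_t-A_tX'_t)$ is then a probability density too. By Gibbs' inequality,

$$h(AX+\tilde Z\mid S,G)\le-\mathbb E\log\mathbb E'\prod_t\kappa(A_t\Delta_t+\tilde Z_t).$$

By Cauchy–Schwarz,

$$1+\|A_t\Delta_t+\tilde Z_t\|^2\le\bigl(1+\|A_t\|^2+\|\tilde Z_t\|^2\bigr)\bigl(1+\|\Delta_t\|^2\bigr).$$

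The first factor does not involve $X'$, and its logarithm has mean at most $\log(1+a+b)$. As $h(\tilde Z)\ge0$, we obtain

$$I(X;AX+\tilde Z\mid S,G)\le\Phi(s)+L\bigl(s\log(1+a+b)-\log\gamma\bigr). \tag{5}$$

Inequalities (3)–(5) give (2). ∎

### B. The MIMO BC with delayed or no CSIT from one receiver

Define

$$b_r=\begin{cases}\infty,&c_r=\mathsf P,\\ m,&c_r=\mathsf D,\\ n_1,&c_r=\mathsf N.\end{cases}$$

From now on, the constants in $O(\cdot)$ depend only on the antenna numbers and on $s$. In particular, they do not depend on $P$ or on the code.

**Lemma 2.** *Let $c_r\in\{\mathsf D,\mathsf N\}$, $s>b_r$ and $U=(W_0,W_r)$. Every code of length $T$ satisfies*

$$\frac1s\,I(X;Y_{r'}\mid U,H)\le\frac1{n_r}\,I(X;Y_r\mid U,H)+O(T). \tag{6}$$

*Proof.* We use Lemma 1 with $n=n_r$ and $b=b_r$.

If $c_r=\mathsf N$, apply it to the whole block, with $S=(U,H_{r'})$, $G=H_r$ and $A=H_{r'}$. The result is (6).

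If $c_r=\mathsf D$, apply it to the single input $X(t)$. Take $G=H_r(t)$, and let $A$ be $H_1(t)$ stacked on $H_2(t)$. Let $S$ consist of $U$, the past outputs $Y^{t-1}$ of both receivers, and all channel matrices except $H_r(t)$. No input up to time $t$ depends on $H_r(t)$, so $G$ is independent of $(S,X(t))$. Therefore

$$\frac{h(Y(t)\mid U,H,Y^{t-1})-h(Z_1(t),Z_2(t))}{s}\le\frac{h(Y_r(t)\mid U,H,Y^{t-1})-h(Z_r(t))}{n_r}+O(1).$$

Sum over $t$. The left numerators add up to $I(X;Y\mid U,H)\ge I(X;Y_{r'}\mid U,H)$. The right numerators can only increase when $Y^{t-1}$ is replaced by $Y_r^{t-1}$, and then they add up to $I(X;Y_r\mid U,H)$. ∎

### C. The MIMO BC-CM under hybrid CSIT

**Theorem 1.** *In each of the nine hybrid CSIT models, $\mathbb D=\mathbb D_L=\mathcal R$, where $\mathcal R$ is the set of $d\in\mathbb R_+^3$ satisfying*

$$\frac{d_0+d_r}{n_r}+\frac{d_{r'}}{b_r}\le1\qquad(r=1,2), \tag{7}$$

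$$d_0+d_1+d_2\le m. \tag{8}$$

**Table I.** Inequality (7) for each receiver and each type of CSIT.

| $c_r$ | $r=1$ | $r=2$ |
|---|---|---|
| $\mathsf P$ | $d_0+d_1\le n_1$ | $d_0+d_2\le n_2$ |
| $\mathsf D$ | $\frac{d_0+d_1}{n_1}+\frac{d_2}{m}\le1$ | $\frac{d_0+d_2}{n_2}+\frac{d_1}{m}\le1$ |
| $\mathsf N$ | $d_0+d_1+d_2\le n_1$ | $\frac{d_0+d_2}{n_2}+\frac{d_1}{n_1}\le1$ |

*Remark 1.* Except in the model 'PP', (8) follows from (7). When $c_2=\mathsf N$, the inequality for $r=1$ follows from the one for $r=2$. Deleting these redundant constraints leaves the nine regions of [1, Table II]. Theorem 1 thus contains both Theorem 3 and Conjecture 1 of [1].

*Proof.* We prove $\mathbb D\subseteq\mathcal R$ here. Section V shows that $\mathcal R\subseteq\mathbb D_L\subseteq\mathbb D$.

Let $P\ge1$ and $Q_t=\mathbb E[X(t)X(t)^\dagger\mid H]$. Since the Gaussian law maximizes entropy,

$$\begin{aligned}
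I(X;Y_r\mid H)&\le\sum_t\mathbb E\log\det\bigl(I+H_r(t)Q_tH_r(t)^\dagger\bigr)\\
&\le n_r\sum_t\mathbb E\log\bigl[(1+\|H_r(t)\|^2)(1+\operatorname{tr}Q_t)\bigr]\\
&\le Tn_r\log P+O(T).
\end{aligned}\tag{9}$$

The same calculation for the stacked channel gives $I(X;Y\mid H)\le Tm\log P+O(T)$. With Fano's inequality, this proves (8).

Fix an achievable rate triple, take $T$ large, and put $U=(W_0,W_r)$. Fano's inequality gives

$$T(R_0+R_r)\le I(U;Y_r\mid H)+O(T)=I(X;Y_r\mid H)-I(X;Y_r\mid U,H)+O(T), \tag{10}$$

$$TR_{r'}\le I(X;Y_{r'}\mid U,H)+O(T). \tag{11}$$

If $c_r=\mathsf P$, then (9) and (10) already give (7). Otherwise fix $s>b_r$, divide (10) by $n_r$ and (11) by $s$, and add. By (6) and (9),

$$\frac{R_0+R_r}{n_r}+\frac{R_{r'}}s\le\log P+O(1).$$

Hence every $d\in\mathbb D$ satisfies $(d_0+d_r)/n_r+d_{r'}/s\le1$. Letting $s\downarrow b_r$ proves (7). ∎

## IV. Broadcast Channel with Restricted Private Messages

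We first achieve the triples in which each private message can be either zero-forced at the unintended receiver or handled with delayed CSIT from that receiver.

**Theorem 2.** *Let $d\in\mathcal R$ be rational, and suppose that for both $r$,*

$$d_{r'}\le m-n_r\ \text{ if }c_r=\mathsf P,\qquad d_{r'}=0\ \text{ if }c_r=\mathsf N. \tag{12}$$

*Then a linear scheme achieves $d$.*

*Proof.* Use only $m$ transmit antennas and $n_r$ antennas at Receiver $r$. Almost surely, each $H_r(t)$ has full row rank, and $H_1(t)$ and $H_2(t)$ have no common nonzero null vector, because $n_r\le m\le n_1+n_2$.

Choose $T$ so that each $k_i=Td_i$ is an integer multiple of $m$. Let $B_r$ be a set of $k_r/m$ slots if $c_{r'}=\mathsf D$, and let it be empty otherwise. By (7),

$$k_0+k_r\le n_r\bigl(T-|B_{r'}|\bigr). \tag{13}$$

Since $k_r\ge n_r|B_r|$, this implies $|B_1|+|B_2|\le T$. Place $B_1$ and $B_2$ disjointly at the start of the block. They form *phase one*, and the set $F$ of remaining slots forms *phase two*.

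*Encoding.* Each symbol of $x_r$ is assigned to exactly one slot. The symbols assigned to slot $t$ are carried by a vector $v_r(t)\in\mathbb C^m$, as follows.

- If $c_{r'}=\mathsf D$, then $v_r(t)$ consists of $m$ symbols for $t\in B_r$, and is zero in all other slots.
- If $c_{r'}=\mathsf P$, assign at most $m-n_{r'}$ symbols to each of the $T$ slots, as (12) permits. Send them along linearly independent null vectors of $H_{r'}(t)$.
- If $c_{r'}=\mathsf N$, there are no symbols and $v_r(t)=0$.

In every case the interference $H_{r'}(t)v_r(t)$ vanishes for $t\notin B_r$. Collect the common symbols and all the remaining interference in one vector,

$$p=\Bigl(x_0,\ \bigl(H_2(t)v_1(t)\bigr)_{t\in B_1},\ \bigl(H_1(t)v_2(t)\bigr)_{t\in B_2}\Bigr).$$

The transmitter knows $p$ after phase one, since $B_r$ is nonempty only when $c_{r'}=\mathsf D$. With independent standard Gaussian matrices $\Gamma(t)$ drawn in advance, it sends

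$$X(t)=\begin{cases}v_1(t)+v_2(t),&t\notin F,\\ v_1(t)+v_2(t)+\Gamma(t)\,p,&t\in F.\end{cases}$$

*Decoding.* To verify (1), suppose that $H_r(t)X(t)=0$ for all $t$. Let $\ell$ be the number of symbols of $x_r$ assigned to phase two. Phase one gives

$$H_r(t)v_r(t)=0\quad(t\in B_r),\qquad H_r(t)v_{r'}(t)=-H_r(t)v_r(t)\quad(t\in B_{r'}).$$

By the second set of equations, $p$ is a linear function of $x_0$ and the $k_r-\ell$ phase-one symbols of $x_r$. The first set imposes $n_r|B_r|$ independent constraints on those symbols. Hence $p$ lies in a subspace $\mathcal V$, determined by the channels alone, with

$$\dim\mathcal V\le k_0+k_r-\ell-n_r|B_r|\le n_r|F|-\ell, \tag{14}$$

where the last step uses (13). Phase two gives

$$\Lambda p:=\bigl(H_r(t)\Gamma(t)p\bigr)_{t\in F}=-\bigl(H_r(t)v_r(t)\bigr)_{t\in F}.$$

The right side lies in a subspace $\mathcal W\subseteq\mathbb C^{n_r|F|}$ of dimension at most $\ell$, also determined by the channels alone.

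Given the channels, the entries of $\Lambda$ have a joint density, because each $H_r(t)$ has full row rank. So does the matrix of the induced map $\mathcal V\to\mathbb C^{n_r|F|}/\mathcal W$. By (14), that matrix has at least as many rows as columns, so it is almost surely injective. Since $\Lambda p\in\mathcal W$, we conclude that $p=0$.

Thus $x_0=0$, and all interference vanishes at both receivers. In particular, $H_{r'}(t)v_r(t)=0$ and $H_r(t)v_r(t)=H_r(t)X(t)=0$ for every $t$. Therefore $v_r(t)=0$ for every $t$, and $x_r=0$.

By Fubini's theorem, some fixed choice of the $\Gamma(t)$ satisfies (1) at both receivers for almost all channels. ∎

## V. Achievability Proof of Theorem 1

Rational points are dense in the rational polytope $\mathcal R$. To prove $\mathcal R\subseteq\mathbb D_L$, it therefore suffices to achieve each rational $d\in\mathcal R$.

### A. The 'PN', 'DN' and 'NN' cases

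Use time division. In a fraction $d_1/n_1$ of the slots, send $n_1$ symbols of $x_1$ per slot. In a fraction $(d_0+d_2)/n_2$, send $n_2$ symbols of $(x_0,x_2)$ per slot, which both receivers can resolve. By (7) for $r=2$, these fractions sum to at most one.

### B. The other six cases

Private symbols may be sent as common symbols. It is therefore enough to achieve a triple obtained from $d$ by moving part of $d_{r'}$ into $d_0$. Such a move affects neither (8) nor inequality (7) for Receiver $r'$. Only (7) for Receiver $r$ needs checking. Make the following moves for $r=1$ and then for $r=2$.

- If $c_r=\mathsf N$, then $r=1$. Move all of $d_2$. The inequality in question is $d_0+d_1+d_2\le n_1$, which is unaffected.
- If $c_r=\mathsf P$ and $d_{r'}>m-n_r$, move the excess. Afterwards $d_{r'}=m-n_r$, so (8) gives $d_0+d_r\le n_r$, as required.

The resulting triple lies in $\mathcal R$ and satisfies (12), so Theorem 2 achieves it.

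### C. From LDoF to DoF

The inclusion $\mathbb D_L\subseteq\mathbb D$ is standard, and we give the argument for completeness. Take a linear scheme satisfying (1), with $k=k_0+k_1+k_2\ge1$. Divide its precoder $V(t)=[V_0(t)\ V_1(t)\ V_2(t)]$ by $1+\|V(t)\|$. This preserves (1), and symbols in the disc $|x|^2\le P/k$ now meet the power constraint.

By (1), each receiver can linearly recover each desired symbol up to Gaussian noise. The noise variance is at most some $\sigma^2(H)$, which is almost surely finite and does not depend on $P$. Over repeated blocks, each symbol position is thus a memoryless scalar channel, with two receivers if the symbol is common. A random code with inputs uniform on the disc achieves, at every intended receiver, any rate below

$$\mathbb E\Bigl(\log\frac{\pi P}{k}-\log\bigl(\pi e\,\sigma^2(H)\bigr)\Bigr)^+ .$$

By Fatou's lemma, this is at least $(1-o(1))\log P$ as $P\to\infty$. Hence $(k_1,k_2,k_0)/T\in\mathbb D$. Since $\mathbb D$ is closed, $\mathbb D_L\subseteq\mathbb D$, which completes the proof of Theorem 1. ∎

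## VI. Conclusion

We have derived all nine regions of the two-user MIMO BC-CM from one information inequality, one linear scheme and time division. The inequality is applied to the whole block when a channel is unknown, and slot by slot when it is known with delay. It makes no use of linearity, so the same argument gives the DoF and the LDoF regions.

Lemma 1 also makes no reference to the number of receivers. It would be interesting to know whether it leads to nonlinear versions of the three-user bounds of [10].

## References

[1] Y. Wang and M. K. Varanasi, "Degrees of freedom of the two-user MIMO broadcast channel with private and common messages under hybrid CSIT models," arXiv:1603.06910, 2016.

[2] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[3] C. Huang, S. A. Jafar, S. Shamai, and S. Vishwanath, "On degrees of freedom region of MIMO networks without CSIT," arXiv:0909.4017.

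[4] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT," arXiv:0909.5424.

[5] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," arXiv:1010.1499.

[6] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT," arXiv:1101.0306.

[7] R. Tandon, M. A. Maddah-Ali, A. Tulino, H. V. Poor, and S. Shamai, "On fading broadcast channels with partial channel state information at the transmitter," in *Proc. ISWCS*, 2012.

[8] X. Yi, S. Yang, D. Gesbert, and M. Kobayashi, "The degrees of freedom region of temporally-correlated MIMO networks with delayed CSIT," arXiv:1211.3322.

[9] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

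[10] S. Lashgari, R. Tandon, and S. Avestimehr, "MISO broadcast channel with hybrid CSIT: Beyond two users," arXiv:1504.04615.

[11] Y. Wang and M. K. Varanasi, "A new approach to linear degrees of freedom: The MIMO broadcast channel with hybrid CSIT," in *Proc. IEEE ISIT*, 2018, pp. 1535–1539.

[12] A. G. Davoodi and S. A. Jafar, "Aligned image sets and the generalized degrees of freedom of symmetric MIMO interference channel with partial CSIT," arXiv:1705.00769.

[13] A. G. Davoodi and S. A. Jafar, "Degrees of freedom region of the $(M,N_1,N_2)$ MIMO broadcast channel with partial CSIT: An application of sum-set inequalities based on aligned image sets," arXiv:1901.06010.

[14] T. Zhang, Y. Zhuang, G. Chen, S. Wang, B. Lv, R. Wang, and P. Xiao, "Rate-splitting with hybrid messages: DoF analysis of the two-user MIMO broadcast channel with imperfect CSIT," arXiv:2306.07669.

[15] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, vol. 15, 1968.

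[16] B. R. Hunt and V. Yu. Kaloshin, "How projections affect the dimension spectrum of fractal measures," *Nonlinearity*, vol. 10, 1997.

[17] K. J. Falconer and J. D. Howroyd, "Packing dimensions of projections and dimension profiles," *Math. Proc. Cambridge Philos. Soc.*, vol. 121, 1997.

[18] W. Zeng, C. Xiao, M. Wang, and J. Lu, "Linear precoding for finite-alphabet inputs over MIMO fading channels with statistical CSI," *IEEE Trans. Signal Process.*, vol. 60, no. 6, 2012.

[19] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.
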